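\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hq}{\mathbf{H}^q_\infty}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lead}{lead}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{The Optimal Exponent for Furstenberg Sets Over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S\subseteq\F_q^n$ is $(k,m)$-Furstenberg if every direction of $k$-flats has a member containing $m$ points of $S$. Dhar, Dvir, and Lund proved that such a set has at least $2^{-n}m^{n/k}$ points. We determine the best exponent that holds over all finite fields, for all $n$, $k$ and $m=q^\beta$. It is discontinuous in $\beta$. If $1-\frac1{d-1}<\beta\le1-\frac1d$ for an integer $d\ge2$, then $|S|\ge mq^{(n-k)(1-1/d)}$ up to a power of $\log q$, and this size is attained within a factor of $2$ whenever $q$ is a $d$-th power. The proof uses the polynomial method to find equations for the directions through a point, and then iterates these equations until they can be compared with the Frobenius map.
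\end{abstract}

\section{Introduction}

Fix a prime power $q$ and integers $1\le k<n$ and $1\le m\le q^k$. We call $S\subseteq\F_q^n$ a \emph{$(k,m)$-Furstenberg set} if every $k$-dimensional subspace has a translate that contains at least $m$ points of $S$. Write $K(q,n,k,m)$ for the minimum size of such a set.

The case $k=1$, $m=q$ is Wolff's finite field Kakeya problem \cite{Wolff}. It was solved by Dvir \cite{Dvir}, and the sharp constant is due to Bukh and Chao \cite{BC}. For lines and any $m\ge2$ there are two general bounds,
\begin{equation}\label{eq:lines}
K(q,n,1,m)\ge2^{-n}m^n\qquad\text{and}\qquad K(q,n,1,m)\ge\tfrac12\,mq^{(n-1)/2}.
\end{equation}
The first comes from the method of multiplicities \cite{DKSS}, and the second from counting pairs of points. Ellenberg and Erman \cite{EE} proved a bound of order $m^{n/k}$ for every $k$, and Dhar, Dvir, and Lund \cite{DDL} improved it to
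\begin{equation}\label{eq:DDL}
K(q,n,k,m)\ge2^{-n}m^{n/k}.
\end{equation}

When $m$ is sufficiently large compared with $q$, the trivial bound $K(q,n,k,m)\le mq^{n-k}$ is close to the truth \cite{DDL}. Later work has developed this range and its connection with linear hashing \cite{DD,KM,Lund}, and has treated small sets of directions \cite{LZ}.

Less is known for $m<q$. Let $n$ be fixed and $m=q^\beta$ with $0<\beta<1$. After a random projection to $\F_q^{n-k+1}$, the bounds \eqref{eq:lines} give the exponent
\begin{equation}\label{eq:old}
\beta+(n-k)\max\{\beta,1/2\}
\end{equation}
of $q$. This is at least the exponent in \eqref{eq:DDL}, and we know of no larger one proved for all fields. Over prime fields, Zhang \cite{Zhang} conjectured that $K(p,n,1,m)$ has order $m^{(n+1)/2}p^{(n-1)/2}$. The planar case follows from the recent Szemer\'edi--Trotter theorem of Lewko \cite{Lewko} and of Miao and Xie \cite{MX}; see \cite{PSTX} for estimates in dimension three. That theorem depends on the characteristic being large. The conjectured bound fails over $\F_{p^2}$, where \eqref{eq:old} is attained at $\beta=1/2$ \cite{Zhang}.

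Our main result improves \eqref{eq:old}, over every finite field, for all $\beta\in(1/2,1)$ other than $2/3,3/4,4/5,\dots$. Throughout the paper, $\log$ means $\log_2$, and
\[
t=n-k,\qquad L=(2t\log q)^{Ct},
\]
where $C$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $1\le k<n$, $m\le q^k$ and $d\ge2$ be integers. If $\min\{m,q\}\ge Lq^{1-1/(d-1)}$, then
\[
K(q,n,k,m)\ge L^{-1}\,m\,q^{(n-k)(1-1/d)}.
\]
\end{theorem}

For example, as soon as $\beta$ passes $1/2$, the maximum in \eqref{eq:old} can be replaced by $2/3$. A construction from subfields shows that each bound in Theorem~\ref{thm:main} is sharp until the next one takes over, apart from the factors of $L$.

\begin{theorem}\label{thm:construction}
Let $q=q_0^d$, where $q_0$ is a prime power and $d\ge2$. If $1\le k<n$ and $1\le m\le q^{1-1/d}$, then
\[
K(q,n,k,m)\le2\,m\,q^{(n-k)(1-1/d)}.
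\]
\end{theorem}

Together these give the optimal exponent in \eqref{eq:DDL} on the whole range of parameters.

\begin{theorem}\label{thm:exponent}
Fix $1\le k<n$ and $0<\beta\le k$. As $q$ runs over all prime powers,
\[
\liminf_{q\to\infty}\ \log_qK(q,n,k,\lceil q^\beta\rceil)=
\begin{cases}
\beta+(n-k)\left(1-\dfrac1{\lceil1/(1-\beta)\rceil}\right)&\text{if }\beta<1,\\[3mm]
\beta+n-k&\text{if }\beta\ge1.
\end{cases}
\]
\end{theorem}

Theorem~\ref{thm:main} is derived from a statement about lines, which applies to any set of directions.

\begin{theorem}\label{thm:lines}
Let $t\ge1$ and $d\ge2$, and let $\mathcal L$ be a set of $N$ pairwise non-parallel lines in $\F_q^{t+1}$. There are sets $Z_\ell\subseteq\ell$ for $\ell\in\mathcal L$, each of size at most $Lq^{1-1/(d-1)}$, such that no point lies in more than $LN^{1/d}$ of the sets $\ell\setminus Z_\ell$. In particular, the number of incidences between $\mathcal L$ and any set $S$ of points is at most
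\[
L\left(N^{1/d}|S|+q^{1-1/(d-1)}N\right).
\]
\end{theorem}

We do not know whether $L$ can be replaced by a constant depending only on $t$. Because of this factor, our bounds are of interest when $q$ is large in terms of $n-k$, and they do not supersede \eqref{eq:DDL} over small fields. Also, Theorem~\ref{thm:exponent} concerns all fields at once. The exponent for a particular family of fields can be larger.

The proof borrows several ideas. From Lewko's argument \cite{Lewko} we take, in dual form, the use of an indeterminate $z$, and the observation that a Taylor coefficient of order $i$ adds at most $i$ to the degree in $z$. Counting leading exponents is the basic device in the theory of Okounkov bodies \cite{LM}, and sharing vanishing conditions among points is familiar from the joints problem \cite{YZ}. Iterating a relation $x^{p^e}=f(x)$ until the exponent reaches $q$ is used by Huang, Kosters, Petit, Yeo, and Yun \cite{HKPYY} in their study of quasi-subfield polynomials. Claim~\ref{cl:frobenius} below is a multivariate argument of that kind.

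\paragraph{Organization:} Section~\ref{sec:prelim} collects what we need about multiplicities and intersections. In Section~\ref{sec:entropy} we state a min-entropy version of Theorem~\ref{thm:main}. Section~\ref{sec:lines}, the main part of the paper, proves Theorem~\ref{thm:lines}, and Section~\ref{sec:general} deduces the entropic bound from it. Theorems~\ref{thm:construction} and~\ref{thm:exponent} are proved in Section~\ref{sec:construction}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted multiplicities}

In this section polynomials are in variables $T=(T_1,\dots,T_r)$ over an arbitrary field, and zeros are taken over its algebraic closure. We write $\be_1,\dots,\be_r$ for the unit vectors of $\Z^r$, and $|\lambda|=\sum_i\lambda_i$. The \emph{Hasse derivatives} of $F$ are defined by
\[
F(u+T)=\sum_{\lambda\in\Z_{\ge0}^r}F^{(\lambda)}(u)\,T^\lambda .
\]
They satisfy (see \cite{DKSS})
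\begin{equation}\label{eq:hasse}
(F^{(\nu)})^{(\xi)}=F^{(\nu+\xi)}\prod_i\binom{\nu_i+\xi_i}{\nu_i}.
\end{equation}

Give the variables positive integer weights $w_1,\dots,w_r$, and put $\wt(\lambda)=\sum_iw_i\lambda_i$. We write $\lambda\prec\lambda'$ if $\wt(\lambda)<\wt(\lambda')$, or if the weights are equal and $\lambda_i>\lambda_i'$ at the first index where the two vectors differ. This is a well-order, and it is compatible with addition.

\begin{definition}[Leading exponent]
For $F\ne0$ and a point $u$, let $\lead_uF$ be the least $\lambda$ with $F^{(\lambda)}(u)\ne0$, and let $\ord_uF=\wt(\lead_uF)$. The \emph{initial form} of $F$ at $u$ is the sum of the terms of $F(u+T)$ of weight $\ord_uF$.
\end{definition}

Note that $\lead_u(FG)=\lead_uF+\lead_uG$.

\begin{lemma}\label{lem:isolated}
Let $F_1,\dots,F_r$ be nonzero polynomials that vanish at $u$. If the origin is the only common zero of their initial forms at $u$, then $u$ is an isolated common zero of $F_1,\dots,F_r$. The hypothesis holds if $\lead_uF_i$ is a positive multiple of $\be_i$ for each $i$.
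\end{lemma}

\begin{proof}
If $u$ is not isolated, the common zero set contains a curve through $u$. Parametrize a branch of it as $u+\xi(\tau)$, where the $\xi_i$ are power series without constant term, not all zero. Let $\rho=\min_i\ord_\tau(\xi_i)/w_i$, and let $\zeta_i$ be the coefficient of $\tau^{\rho w_i}$ in $\xi_i$. Then $\zeta\ne0$. The value at $\zeta$ of the initial form of $F_i$ is the coefficient of $\tau^{\rho\ord_uF_i}$ in $F_i(u+\xi(\tau))$, which is zero.

For the last statement, suppose that $\lead_uF_i=c\,\be_i$. By the definition of $\prec$, the initial form of $F_i$ contains $T_i^c$ and involves only $T_i,\dots,T_r$. So a common zero has $T_r=0$, then $T_{r-1}=0$, and so on.
\end{proof}

\subsection{Facts from intersection theory}

We need a form of B\'ezout's theorem in which each point comes with its own equations.

\begin{lemma}\label{lem:bezout}
Let $u_1,\dots,u_N$ be distinct points and let $\Delta_1,\dots,\Delta_r>0$. Suppose that for each $h$ there are nonzero polynomials $F_1,\dots,F_r$ that have $u_h$ as an isolated common zero and satisfy
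\[
\deg F_i\le\Delta_i\,\ord_{u_{h'}}F_i\qquad\text{for all $i$ and all $h'\ge h$}.
\]
Then $N\le\prod_iw_i\Delta_i$. If the hypothesis holds with $\deg F_i$ replaced by the weighted degree of $F_i$, that is, the largest weight of a monomial in $F_i$, then $N\le\prod_i\Delta_i$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed and that $\Delta_1\le\dots\le\Delta_r$. Put $w=\prod_iw_i$. For a point $u$, let $\mathfrak q_u$ be the ideal generated by the $(T_i-T_i(u))^{w/w_i}$. For an irreducible affine variety $V$ containing $u$, define
\[
\mu_u(V)=w^{-\dim V}e(\mathfrak q_u,\mathcal O_{V,u}),
\]
where $e$ is the Hilbert--Samuel multiplicity. Put $\mu_u(V)=0$ if $u\notin V$. Thus $\mu_u(\{u\})=1$ and $\mu_u(\mathbb A^r)=1/w$.

Suppose that $\dim V\ge1$ and that $F$ does not vanish identically on $V$. Let $\sum_Zn_ZZ$ be the cycle cut on $V$ by $F$. Then
\begin{equation}\label{eq:cut}
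\sum_Zn_Z\deg Z\le\deg F\cdot\deg V,\qquad\sum_Zn_Z\,\mu_u(Z)\ge\ord_uF\cdot\mu_u(V).
\end{equation}
The first inequality is B\'ezout's theorem \cite[Theorem I.7.7]{Hartshorne}. For the second, we may assume that $u\in V$ and $F(u)=0$. Write $A=\mathcal O_{V,u}$. We use two standard facts \cite[Theorems 14.7 and 14.9]{Matsumura}:
\[
e(\mathfrak q_u,A/F^\nu)=\nu\sum_{Z\ni u}n_Z\,e(\mathfrak q_u,\mathcal O_{Z,u}),\qquad e(\mathfrak q_u,A/F^\nu)\ge b\,e(\mathfrak q_u,A)\quad\text{if }F^\nu\in\mathfrak q_u^b.
\]
Looking at the monomials of $F(u+T)^\nu$, we can take $b\ge\nu\ord_u(F)/w-r$. Letting $\nu\to\infty$ gives \eqref{eq:cut}.

We now show by induction on $\dim V$ that, if $V$ has codimension $c$, then
\begin{equation}\label{eq:induction}
\sum_h\mu_{u_h}(V)\le\Delta_{c+1}\cdots\Delta_r\deg V.
\end{equation}
This is clear if $V$ is a point or contains no $u_h$. Otherwise let $u_h$ be the first of the points that lies on $V$, with its polynomials $F_1,\dots,F_r$. Some $F\in\{F_1,\dots,F_{c+1}\}$ does not vanish identically on $V$, since the other $r-c-1$ equations cannot isolate a point of $V$. This $F$ is nonconstant, and it has order at least $\deg F/\Delta_{c+1}$ at each of the points on $V$. By \eqref{eq:cut} and the induction hypothesis,
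\[
\frac{\deg F}{\Delta_{c+1}}\sum_h\mu_{u_h}(V)\le\sum_Zn_Z\sum_h\mu_{u_h}(Z)\le\Delta_{c+2}\cdots\Delta_r\deg F\deg V.
\]
This proves \eqref{eq:induction}, and $V=\mathbb A^r$ gives the first statement.

For the second statement, choose univariate polynomials $g_i$ of degree $w_i$ such that $g_i-T_i(u_h)$ has $w_i$ distinct roots for each $h$. A separable polynomial plus a generic constant will do. Under the finite map $g=(g_1,\dots,g_r)$, each $u_h$ has $w$ preimages. Composition with $g$ preserves orders and isolated zeros, and $\deg(F\circ g)$ is at most the weighted degree of $F$. The first statement, applied to the preimages listed in the order of their images, gives $wN\le w\prod_i\Delta_i$.
\end{proof}

\section{Entropy formulation}\label{sec:entropy}

The $q$-ary min-entropy of a random variable $R$ is $\Hq(R)=-\log_q\max_x\Pr[R=x]$. Dhar, Dvir, and Lund observed that Furstenberg bounds amount to finding a linear map that keeps much of the min-entropy of $R$. They obtained \eqref{eq:DDL} from a map to $\F_q^{t}$ with output min-entropy at least $\frac tn\Hq(R)-k\log_q2$. We will prove the following.

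\begin{theorem}[Entropic bound]\label{thm:entropy}
Let $1\le k<n$ and $d\ge2$, and suppose that $q^{1/(d-1)}\ge L$. For every random variable $R$ with values in $\F_q^n$ there is a surjective linear map $\phi:\F_q^n\to\F_q^{t}$ with
\[
\Hq(\phi(R))>\min\left\{\Big(1-\frac1d\Big)t,\ \ \Hq(R)-1+\frac1{d-1}\right\}-\log_qL.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis of Theorem~\ref{thm:main} gives $q^{1/(d-1)}\ge L$. Let $R$ be uniform on a $(k,m)$-Furstenberg set $S$, and take $\phi$ from Theorem~\ref{thm:entropy}. Some fiber of $\phi$ contains $m$ points of $S$, so
\[
\frac m{|S|}<L\max\left\{q^{-t(1-1/d)},\ \frac{q^{1-1/(d-1)}}{|S|}\right\}.
\]
Since $m\ge Lq^{1-1/(d-1)}$, the maximum must be the first term. This is the required bound.
\end{proof}

\section{Proof of the bound for lines}\label{sec:lines}

In this section we prove Theorem~\ref{thm:lines}. We write $A\lessapprox B$ if $A\le(2t\log q)^{O(t)}B$, with an absolute implied constant. Set
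\[
j=d-1,\qquad\theta=q^{1-1/j},\qquad M=\lceil\theta\rceil+1,\qquad r=2t,
\]
so that $\theta+1\le M\le3\theta$.

Split the lines into $t+1$ classes according to a nonzero coordinate of their direction. It is enough to treat one class, so we may assume that each line has the form $\{(s,a+sv):s\in\F_q\}$ with $a,v\in\F_q^t$. The vectors $v$ are distinct, and in particular $N\le q^t$.

Let $\F$ be the algebraic closure of $\F_q$, and let $\K=\F(z)$ for an indeterminate $z$. We represent a line by the point
\[
u=(a+zv,\ v)\in\K^{2t},
\]
and write $\ell_u,a_u,v_u$ for the line and its parameters. Let $E$ be the set of these $N$ points. Polynomials on $\K^{2t}$ have variables $X=(X_1,\dots,X_t)$ of weight $M$, followed by $Y=(Y_1,\dots,Y_t)$ of weight $1$. Their degree means the ordinary total degree in $(X,Y)$.

Here is an informal description of the proof for $t=1$ and $N=q$. Let $B$ be the set of slopes of the lines through a typical point. We find numbers $\delta_1,\delta_2$ with $\delta_1\delta_2\approx q$ and $|B|\lesssim\delta_2$, together with an equation that behaves like a rational map $\psi$ of degree $\delta_1$ with $\psi(v+y)=v+O(y^M)$ for all $v\in B$. Since $M^j>q^{j-1}$, the function $\psi^{\circ j}(y)-y^{q^{j-1}}$ has a zero of order exactly $q^{j-1}$ at each $v\in B$. So $|B|\lesssim(\delta_1/\theta)^j$, and the two bounds combine to give $|B|\lesssim q^{1/d}$.

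\subsection{Finding the equations}

Fix a linear order on $E$. We order pairs $(\lambda,u)\in\Z_{\ge0}^r\times E$ first by $\lambda$, using $\prec$, and then by $u$.

\begin{definition}[Leading pair]
Let $E'\subseteq E$ be nonempty and let $F\in\K[X,Y]$ be nonzero. The \emph{leading pair} of $F$ on $E'$ is the least pair $(\lambda,u)$ with $u\in E'$ and $F^{(\lambda)}(u)\ne0$. We call $F^{(\lambda)}(u)$ the \emph{leading coefficient}. Let $\Gamma_D(u,E')$ be the set of $\lambda$ for which $(\lambda,u)$ is the leading pair on $E'$ of some polynomial of degree at most $D$.
\end{definition}

If $F$ has leading pair $(\lambda,u)$ on $E'$, then $\lead_uF=\lambda$, and $F$ has order at least $\wt(\lambda)$ at every point of $E'$.

\begin{lemma}\label{lem:pairs}
Let $u\in E'\subseteq E$.
\begin{enumerate}
\item[(a)] $\sum_{u'\in E'}|\Gamma_D(u',E')|=\binom{D+r}r$.
\item[(b)] $\Gamma_D(u,E')+\Gamma_{D'}(u,E')\subseteq\Gamma_{D+D'}(u,E')$. If $u\in E''\subseteq E'$, then $\Gamma_D(u,E')\subseteq\Gamma_D(u,E'')$.
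\item[(c)] If $F$ has leading pair $(\lambda,u)$, then $F^{(\lambda-\lambda_i\be_i)}$ has leading pair $(\lambda_i\be_i,u)$, with the same leading coefficient.
\item[(d)] $\Gamma_{2N}(u,E')$ contains $0,\be_1,\dots,\be_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gaussian elimination, the number of leading pairs of a finite-dimensional space of polynomials equals its dimension. This gives (a). The first part of (b) follows by multiplying polynomials, and the second is immediate.

For (c), put $\nu=\lambda-\lambda_i\be_i$. By \eqref{eq:hasse}, $(F^{(\nu)})^{(\xi)}(u')$ is a multiple of $F^{(\nu+\xi)}(u')$, so it vanishes if $(\xi,u')$ precedes $(\lambda_i\be_i,u)$. For $\xi=\lambda_i\be_i$ the vectors $\nu$ and $\xi$ have disjoint supports, so all the binomial coefficients in \eqref{eq:hasse} equal $1$.

For (d), take a product of at most $N-1$ affine functions that vanishes on $E'\setminus\{u\}$ and not at $u$. It has leading pair $(0,u)$. Let $T_i$ be the $i$-th variable, and multiply by $\prod_c(T_i-c)$, where $c$ runs over the distinct values of $T_i$ on $E'$. This adds $\be_i$ to the leading exponent at every point of $E'$.
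\end{proof}

We first show that, on a large subset of $E$, the sets $\Gamma_D$ contain a common box whose size is close to the average given by (a).

\begin{lemma}\label{lem:box}
There are a set $E_1\subseteq E$ and positive integers $D$ and $b_1,\dots,b_r\le D$ with
\[
|E_1|\gtrapprox N,\qquad\prod_{i=1}^rb_i\gtrapprox D^r/N,
\]
such that the box $\Omega=\prod_i\{0,1,\dots,b_i\}$ is contained in $\Gamma_D(u,E_1)$ for every $u\in E_1$.
\end{lemma}

\begin{proof}
Put $D_0=2N$. For $u\in E'\subseteq E$, let $c_i(u,E')$ be the largest $c$ with $c\,\be_i\in\Gamma_{D_0}(u,E')$, and let $P(u,E')=\prod_ic_i(u,E')$. By Lemma~\ref{lem:pairs}(d), $1\le c_i\le D_0$. By Lemma~\ref{lem:pairs}(c), $|\Gamma_{D_0}(u,E')|\le\prod_i(c_i+1)\le2^rP(u,E')$. Hence Lemma~\ref{lem:pairs}(a) gives
\begin{equation}\label{eq:mass}
\sum_{u\in E'}P(u,E')\ge\left(\frac{D_0}{2r}\right)^r.
\end{equation}
The \emph{shape} of $u$ in $E'$ is the vector $(g_1,\dots,g_r)$ obtained by rounding each $c_i(u,E')$ down to a power of $2$. There are at most $\Lambda=(1+\log D_0)^r\lessapprox1$ shapes.

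Let $P^*=2^{r+1}\Lambda D_0^r/N$. Start with $E'=E$, and as long as some $u\in E'$ has $P(u,E')>P^*$, remove one such $u$ from $E'$. Consider the points that had a given shape $(g_i)$ when they were removed, listed in order of removal. Each such $u$ has polynomials $F_1,\dots,F_r$ of degree at most $D_0$ such that $\lead_uF_i$ is a positive multiple of $\be_i$, and $F_i$ has order at least $w_ig_i$ at $u$ and at all later points of the list. By Lemmas~\ref{lem:isolated} and~\ref{lem:bezout}, with $\Delta_i=D_0/(w_ig_i)$, a nonempty list has length at most
\[
\frac{D_0^r}{\prod_ig_i}\le\frac{2^rD_0^r}{P^*}=\frac N{2\Lambda}.
\]
So at most $N/2$ points are removed in total. We end with a nonempty set $E'$ on which $P(u,E')\le P^*$.

The points with $P(u,E')\ge\frac1{2N}(D_0/2r)^r$ contribute at least $\frac12(D_0/2r)^r$ to \eqref{eq:mass}. Each contributes at most $P^*$, so there are $\gtrapprox N$ of them. Let $E_1$ consist of those with the most common shape $(g_i)$. Then $|E_1|\gtrapprox N$ and $\prod_ig_i\gtrapprox D_0^r/N$.

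Put $b_i=D_0g_i$ and $D=2rD_0^2$. Then $b_i\le D$ and $\prod_ib_i\gtrapprox D^r/N$. Let $u\in E_1$ and $\lambda\in\Omega$. When $\lambda_i$ is divided by $c_i(u,E')$, the quotient and the remainder are both at most $D_0$. So $\lambda$ is a sum of $2rD_0$ vectors, each equal to $0$, some $\be_i$, or some $c_i(u,E')\be_i$. By Lemma~\ref{lem:pairs}(b) and (d), $\lambda\in\Gamma_D(u,E_1)$.
\end{proof}

From now on we fix $E_1$, $D$ and $b_1,\dots,b_r$, and write $\delta_i=D/b_i$. Thus
\begin{equation}\label{eq:product}
\delta_i\ge1,\qquad\prod_{i=1}^{2t}\delta_i\lessapprox N.
\end{equation}
The next lemma is where we use that the lines are not parallel.

\begin{lemma}\label{lem:directions}
$\displaystyle\prod_{i=1}^t\min\{\delta_i,\theta\}\gtrapprox N^{1-1/j}$.
\end{lemma}

\begin{proof}
Let $I=\{i\le t:\delta_i\le\theta/2\}$. We apply Lemma~\ref{lem:bezout}, with all weights equal to $1$, to the points $x_u=a_u+zv_u\in\K^t$ for $u\in E_1$. Fix $u\in E_1$.

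For $i\in I$, take $F$ of degree at most $D$ with leading pair $(b_i\be_i,u)$ on $E_1$. For $u'\in E_1$, every monomial $X^\alpha Y^\gamma$ of $F(u'+(X,Y))$ has $|\alpha|\ge b_i-D/M\ge b_i/2$. Therefore $F(X,v_u)$ has order at least $b_i/2$ at each $x_{u'}$. Its leading exponent at $x_u$ is $b_i\be_i$. So we can take $\Delta_i=2\delta_i$.

For the other indices we use interpolation. Every function on $\F_q^t$ is a polynomial of degree at most $t(q-1)$, and the $v_{u'}$ are distinct. So the matrix $(v_{u'}^\alpha)$, with rows $u'\in E_1$ and columns $|\alpha|\le t(q-1)$, has rank $|E_1|$. It is the value at $1/z=0$ of the matrix $(z^{-|\alpha|}x_{u'}^\alpha)$, whose entries are polynomials in $1/z$. Hence $(x_{u'}^\alpha)$ has rank $|E_1|$ over $\K$. It follows that some $\Pi\in\K[X]$ of degree at most $t(q-1)$ equals $1$ at $x_u$ and vanishes at all the other $x_{u'}$. The polynomial $(X_i-X_i(x_u))\Pi$ vanishes at all the points and has leading exponent $\be_i$ at $x_u$. So we can take $\Delta_i=tq$ for $i\notin I$.

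Lemmas~\ref{lem:isolated} and~\ref{lem:bezout} now give
\[
N\lessapprox|E_1|\lessapprox q^{t-|I|}\prod_{i\in I}\delta_i .
\]
To finish, note that $\min\{\delta_i,\theta\}$ is at least $\delta_i^{1-1/j}$ for $i\in I$, and at least $q^{1-1/j}/2$ for $i\notin I$.
\end{proof}

\subsection{Controlling the degree in $z$}

We will specialize $z$ to elements of $\F_q$, so we need equations whose leading coefficients have few zeros.

\begin{lemma}\label{lem:height}
There is a set $E_2\subseteq E_1$ with $|E_2|\ge|E_1|/2$ such that the following holds. For each $u\in E_2$ and $1\le i\le r$ there is $F_{u,i}\in\F[z][X,Y]$ of degree at most $D$ whose leading pair on $E_1$ is $(c\,\be_i,u)$ for some $c$ with $b_i/2\le c\le b_i$, and whose leading coefficient has degree $\lessapprox w_ib_i$ in $z$.
\end{lemma}

\begin{proof}
Fix $i$ and put $\omega=w_ib_i$. It suffices to find $F_{u,i}$ for all but $|E_1|/2r$ points $u\in E_1$. Let $\Omega(\eta)$ be the set of $\lambda\in\Omega$ with $w_h\lambda_h\le\eta$ for all $h$. Comparing side lengths, we have $|\Omega(r\omega)|\le r^r|\Omega(\omega)|$. Let
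\[
\mathcal P=\{(\lambda,u):u\in E_1,\ \lambda\in\Gamma_D(u,E_1),\ \wt(\lambda)\le r\omega\}.
\]
Then $\Omega(\omega)\times E_1\subseteq\mathcal P$.

We first show that $\mathcal P$ is not much larger than this subset. Put $n_h=\lfloor r\omega/w_h\rfloor+1$, and consider the vectors $\nu\in\Omega$ with $n_h\mid\nu_h$ for all $h$. Their number is
\[
\prod_h\left\lceil\frac{b_h+1}{n_h}\right\rceil\ge\prod_h\frac{b_h+1}{\min\{b_h+1,n_h\}}=\frac{|\Omega|}{|\Omega(r\omega)|}.
\]
Every $(\lambda,u)\in\mathcal P$ has $\lambda_h<n_h$ for all $h$, so the pairs $(\lambda+\nu,u)$ are all distinct. Moreover $\lambda+\nu\in\Gamma_{2D}(u,E_1)$. By Lemmas~\ref{lem:pairs}(a) and~\ref{lem:box},
\begin{equation}\label{eq:fewpairs}
|\mathcal P|\le\binom{2D+r}r\frac{|\Omega(r\omega)|}{|\Omega|}\lessapprox N\,|\Omega(\omega)|.
\end{equation}

Let $J$ be the $\K$-linear map that sends a polynomial $F$ of degree at most $D$ to the list of values $F^{(\lambda)}(u)$ with $u\in E_1$ and $\wt(\lambda)\le r\omega$. By Gaussian elimination, $J$ has rank $|\mathcal P|$. The polynomials $(X-zY)^\alpha Y^\gamma$ with $|\alpha|+|\gamma|\le D$ form a basis of its domain, so we can choose $|\mathcal P|$ of them with independent images. The expansion of $(X-zY)^\alpha Y^\gamma$ at $u$ is
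\[
(a_u+X-zY)^\alpha(v_u+Y)^\gamma,
\]
and here the coefficient of a monomial with exponent $\lambda$ has degree at most $\wt(\lambda)$ in $z$.

For an integer $\sigma\ge1$, let $\mathcal V$ be the set of combinations of the chosen polynomials with coefficients in $\F[z]$ of degree less than $\sigma$. It has dimension $\sigma|\mathcal P|$ over $\F$. Each nonzero element of $\mathcal V$ has its leading pair in $\mathcal P$, and its leading coefficient is a polynomial in $z$ of degree less than $\sigma+r\omega$. If we filter $\mathcal V$ by leading pairs, each pair that occurs accounts for at most $\sigma+r\omega$ dimensions. So at least $\sigma|\mathcal P|/(\sigma+r\omega)$ pairs occur, and at most $r\omega|\mathcal P|/\sigma$ pairs of $\mathcal P$ do not.

Call $u\in E_1$ \emph{bad} if no pair $(\lambda,u)$ with $\lambda\in\Omega(\omega)$ and $\lambda_i\ge b_i/2$ occurs. The $i$-th side of $\Omega(\omega)$ is all of $\{0,\dots,b_i\}$, so each $u$ has at least $|\Omega(\omega)|/2$ such pairs. By \eqref{eq:fewpairs}, the number of bad points is $\lessapprox N\omega/\sigma$. Since $|E_1|\gtrapprox N$, this number is at most $|E_1|/2r$ for a suitable $\sigma\lessapprox\omega$. If $u$ is not bad, take an element of $\mathcal V$ with such a leading pair and apply Lemma~\ref{lem:pairs}(c) to get $F_{u,i}$.
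\end{proof}

For $u\in E_2$, let $Z_u$ be the set of points $(s,a_u+sv_u)\in\ell_u$ such that, for some $i$, the leading coefficient of $F_{u,i}$ vanishes at $z=s$ to order greater than $w_ib_i/(4M)$. By Lemma~\ref{lem:height},
\begin{equation}\label{eq:deleted}
|Z_u|\lessapprox M\lessapprox\theta.
\end{equation}

\subsection{Counting the lines through a point}

\begin{lemma}\label{lem:point}
Each point of $\F_q^{t+1}$ lies in $\lessapprox N^{1/d}$ of the sets $\ell_u\setminus Z_u$ with $u\in E_2$.
\end{lemma}

\begin{proof}
Fix a point $(s,x)\in\F_q\times\F_q^t$, and let $B$ be the set of $u\in E_2$ with $(s,x)\in\ell_u\setminus Z_u$. We first turn the polynomials $F_{u,i}$ into equations for the directions of these lines.

Let $u\in B$ and $1\le i\le2t$. Write $F=F_{u,i}$, let $c\,\be_i$ be its leading exponent at $u$, and let $\kappa\le w_ib_i/(4M)$ be the order of vanishing of its leading coefficient at $z=s$. Put $h=\kappa+c$ if $i\le t$, and $h=\kappa$ if $i>t$. With new variables $\tau$ and $W=(W_1,\dots,W_t)$, substitute
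\[
z=s+\tau,\qquad X=x+\tau W
\]
into $F$, and let $G_{u,i}\in\F[W,Y]$ be the coefficient of $\tau^h$. It has degree at most $h$ in $W$ and at most $D$ in $Y$.

Let $u'\in B$ and $v'=v_{u'}$. Since $\ell_{u'}$ passes through $(s,x)$, we have $u'=(x+\tau v',v')$. Hence $G_{u,i}(v'+W,v'+Y)$ is the coefficient of $\tau^h$ in
\[
\sum_{\alpha,\gamma}F^{(\alpha,\gamma)}(u')\,\tau^{|\alpha|}\,W^\alpha Y^\gamma,
\]
where each $F^{(\alpha,\gamma)}(u')$ is regarded as a polynomial in $\tau$. This has two consequences.
\begin{enumerate}
\item[(i)] For every $u'\in B$, each monomial $W^\alpha Y^\gamma$ of $G_{u,i}(v_{u'}+W,v_{u'}+Y)$ satisfies $M|\alpha|+|\gamma|\ge w_ic\ge w_ib_i/2$.
\item[(ii)] The $\prec$-least exponent in $G_{u,i}(v_u+W,v_u+Y)$ is $c\,\be_i$. Indeed, no smaller exponent appears in the sum, and $h$ was chosen so that this one survives.
\end{enumerate}

The equations with $i>t$ give a first bound on $|B|$.

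\begin{claim}\label{cl:fiber}
$|B|\le\prod_{i>t}4\delta_i$.
\end{claim}

\begin{proof}
Let $u\in B$ and $i>t$. The monomials in (i) have $|\alpha|\le\kappa\le b_i/(4M)$, so they have $|\gamma|\ge b_i/4$. Thus the polynomial $G_{u,i}(v_u,Y)$, which has degree at most $D$, has order at least $b_i/4$ at each $v_{u'}$ with $u'\in B$. By (ii), its leading exponent at $v_u$ is a positive multiple of $\be_{i-t}\in\Z^t$. Now apply Lemmas~\ref{lem:isolated} and~\ref{lem:bezout} to the points $v_u$, with all weights equal to $1$.
\end{proof}

The equations with $i\le t$ can be chained together, and the chain can be closed with a power of Frobenius.

\begin{claim}\label{cl:frobenius}
$|B|\le\prod_{i\le t}\big(14\max\{1,\delta_i/\theta\}\big)^j$.
\end{claim}

\begin{proof}
Take $j$ blocks of variables $V_0,\dots,V_{j-1}$, each of length $t$, and give the variables of $V_l$ the weight $\rho_l=(M-1)^l$. Put $\rho_j=q^{j-1}=\theta^j$, and let $V_j$ stand for the coordinatewise power $V_0^{\rho_j}$. Since $\theta\le M-1$,
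\begin{equation}\label{eq:weights}
\rho_{l+1}<M\rho_l\qquad\text{for }0\le l<j.
\end{equation}
To each $u\in B$ we attach the point $\bar v_u=(v_u,\dots,v_u)\in\F^{tj}$ and the $tj$ polynomials
\[
\Phi_{u,i,l}=G_{u,i}(V_{l+1},V_l),\qquad1\le i\le t,\quad0\le l<j.
\]
The degree of $G_{u,i}$ in $W$ is at most $\kappa+c\le2b_i$. So $\Phi_{u,i,l}$ has weighted degree at most $\rho_l(2Mb_i+D)$.

Let $u'\in B$. Since $v_{u'}\in\F_q^t$ and $\rho_j$ is a power of $q$, we have $(v_{u'}+V_0)^{\rho_j}=v_{u'}+V_0^{\rho_j}$. Therefore, for every $l$, the expansion of $\Phi_{u,i,l}$ at $\bar v_{u'}$ is obtained from $G_{u,i}(v_{u'}+W,v_{u'}+Y)$ by putting $W=V_{l+1}$ and $Y=V_l$. By (i) and \eqref{eq:weights}, a monomial $W^\alpha Y^\gamma$ becomes a monomial of weight
\begin{equation}\label{eq:order}
\rho_{l+1}|\alpha|+\rho_l|\gamma|\ge\rho_{l+1}\Big(|\alpha|+\frac{|\gamma|}M\Big)\ge\rho_{l+1}c,
\end{equation}
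and the first inequality is strict unless $\gamma=0$. In particular, $\Phi_{u,i,l}$ has order at least $\rho_{l+1}b_i/2$ at $\bar v_{u'}$.

Let $g_i(W)$ be the homogeneous part of degree $c$ of $G_{u,i}(v_u+W,v_u)$. By (ii) it is nonzero, with least exponent $c\,\be_i$. By Lemma~\ref{lem:isolated}, the origin is the only common zero of $g_1,\dots,g_t$. The case of equality in \eqref{eq:order} shows that the initial form of $\Phi_{u,i,l}$ at $\bar v_u$ is $g_i(V_{l+1})$. A common zero of these initial forms has $V_1=\dots=V_{j-1}=0$ and $V_0^{\rho_j}=0$. So, again by Lemma~\ref{lem:isolated}, $\bar v_u$ is an isolated common zero of the $\Phi_{u,i,l}$.

The second part of Lemma~\ref{lem:bezout} now applies with $\Delta_{i,l}=(4M+2\delta_i)\rho_l/\rho_{l+1}$. The product over $l$ telescopes, and we get
\[
|B|\le\prod_{i\le t}\frac{(4M+2\delta_i)^j}{\rho_j}=\prod_{i\le t}\left(\frac{4M+2\delta_i}\theta\right)^j.
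\]
The claim follows because $M\le3\theta$.
\end{proof}

Multiply the bound of Claim~\ref{cl:fiber} by the $j$-th root of the bound of Claim~\ref{cl:frobenius}. Since $\max\{1,\delta_i/\theta\}=\delta_i/\min\{\delta_i,\theta\}$, inequality \eqref{eq:product} and Lemma~\ref{lem:directions} give
\[
|B|^{1+1/j}\le56^t\,\frac{\prod_{i\le2t}\delta_i}{\prod_{i\le t}\min\{\delta_i,\theta\}}\lessapprox\frac N{N^{1-1/j}}=N^{1/j}.
\]
Hence $|B|\lessapprox N^{1/(j+1)}=N^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
By \eqref{eq:deleted} and Lemma~\ref{lem:point}, the conclusion holds for the lines of $E_2$, which form a fraction $\gtrapprox1$ of all the lines. Set them aside and repeat the argument with the remaining lines. Since $N\le q^t$, no lines are left after $\lessapprox1$ rounds. Each point lies in $\lessapprox N^{1/d}$ of the sets $\ell\setminus Z_\ell$ from each round, and hence in $\lessapprox N^{1/d}$ of them in total. The incidence bound follows by counting the incidences in $Z_\ell$ and in $\ell\setminus Z_\ell$ separately.
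\end{proof}

\section{Proving the entropic bound}\label{sec:general}

We pass from lines to $k$-flats with a single random projection.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $L_0=(2t\log q)^{O(t)}$ be a factor for which Theorem~\ref{thm:lines} holds, and take $C$ large enough that $L\ge16L_0$. Put $\theta=q^{1-1/(d-1)}$ and $\pi=\max_x\Pr[R=x]$. By hypothesis, $q\ge L\theta$. For each $k$-dimensional subspace $V$, choose a translate $T_V$ of largest probability, and call this probability $\mu_V$. If the theorem fails, then
\begin{equation}\label{eq:heavy}
\mu_V\ge L\max\{q^{-t(1-1/d)},\ \pi\theta\}\qquad\text{for every }V.
\end{equation}

Let $\psi:\F_q^n\to\F_q^{t+1}$ be a uniformly random surjective linear map, and let $f$ be the probability mass function of $\psi(R)$. Fix a one-dimensional subspace $U\subset\F_q^{t+1}$, and put $V=\psi^{-1}(U)$. Then $\ell_U=\psi(T_V)$ is a line parallel to $U$, and its preimage is $T_V$. Conditioned on $V$, the kernel of $\psi$ is a uniformly random hyperplane of $V$. So two distinct points of $T_V$ have the same image with probability $(q^{k-1}-1)/(q^k-1)<1/q$. Using \eqref{eq:heavy},
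\[
\mathbf E\Big[\sum_{x\in\ell_U}f(x)^2\ \Big|\ V\Big]\le\pi\mu_V+\frac{\mu_V^2}q\le\frac{2\mu_V^2}{L\theta}.
\]
By Markov's inequality, the sum is at most $4\mu_V^2/(L\theta)$ with probability at least $1/2$. We may therefore fix $\psi$ so that this holds for $N\ge q^t/2$ choices of $U$.

Apply Theorem~\ref{thm:lines} to the corresponding $N$ lines. For each such line $\ell=\ell_U$, the Cauchy--Schwarz inequality gives
\[
\sum_{x\in Z_\ell}f(x)\le\left(L_0\theta\cdot\frac{4\mu_V^2}{L\theta}\right)^{1/2}\le\frac{\mu_V}2.
\]
So $\ell\setminus Z_\ell$ has mass at least $\mu_V/2$. Summing over the lines and using \eqref{eq:heavy},
\[
\frac12NLq^{-t(1-1/d)}\le\sum_\ell\sum_{x\in\ell\setminus Z_\ell}f(x)\le L_0N^{1/d}.
\]
Since $N\ge q^t/2$, this gives $L\le4L_0$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:construction} and~\ref{thm:exponent}}\label{sec:construction}

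The construction is the coordinatewise one used for Kakeya sets in \cite{SS,KLSS}. We apply it to the function $v\mapsto v^{q_0}$, whose graph is a classical example of a set with few directions \cite{Redei}. For $d=2$, examples of this size appear in \cite{Zhang}.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The number of nonzero $(q_0-1)$-th powers in $\F_q$ is $(q-1)/(q_0-1)\ge q^{1-1/d}$. Choose a set $A$ of $m$ of them. If $s=\zeta^{q_0-1}\in A$, then the $\F_{q_0}$-linear map $v\mapsto sv-v^{q_0}$ has kernel $\zeta\F_{q_0}$, so its image $I_s$ has $q/q_0$ elements. Let
\[
S=\bigcup_{i=0}^t\ \bigcup_{s\in A}\ \{0\}^{t-i}\times\{s\}\times I_s^{\,i}\ \subseteq\ \F_q^{t+1}.
\]
Then $|S|\le m\sum_{i=0}^t(q/q_0)^i\le2mq^{t(1-1/d)}$.

Every direction in $\F_q^{t+1}$ has the form $(0,\dots,0,1,v_1,\dots,v_i)$ for some $0\le i\le t$. The line
\[
s\mapsto(0,\dots,0,\ s,\ sv_1-v_1^{q_0},\ \dots,\ sv_i-v_i^{q_0})
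\]
has this direction, and its $m$ points with $s\in A$ lie in $S$. Finally, regard $\F_q^{t+1}$ as a subspace of $\F_q^n$. It meets each $k$-dimensional subspace in at least a line, so $S$ is a $(k,m)$-Furstenberg set in $\F_q^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $m=\lceil q^\beta\rceil$, and note that $L=q^{o(1)}$. If $\beta<1$, put $d=\lceil1/(1-\beta)\rceil$, so that $d\ge2$ and $1-\frac1{d-1}<\beta\le1-\frac1d$. Theorem~\ref{thm:main} applies for all large $q$ and gives the lower bound. If $q$ is a $d$-th power, then $q^{1-1/d}$ is an integer, so $m\le q^{1-1/d}$ and Theorem~\ref{thm:construction} gives the matching upper bound.

If $\beta\ge1$, then Theorem~\ref{thm:main} applies for each fixed $d$ and all large $q$. Letting $d\to\infty$ gives the lower bound $\beta+t$. The upper bound holds because, by the pigeonhole principle, every set of $mq^t$ points is $(k,m)$-Furstenberg.
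\end{proof}

\end{document}
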